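\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalsize\centering}{\thesection.}{1em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MP}{\mathrm{MP}}
\newcommand{\MMc}{\mathsf{MM}(\mathfrak c)}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rest}{{\restriction}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\begin{document}
\title{\normalsize\bfseries ON THE STRENGTH OF THE MAXIMALITY PRINCIPLE\\ FOR STATIONARY SET PRESERVING FORCINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

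\begin{abstract}
Let $\Gamma$ be the class of stationary set preserving forcings. Ikegami and Trang showed that $\MP(\omega,\Gamma)$ implies that every set has a sharp, that $\MP(\omega_1,\Gamma)$ implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, and that $\MMc$ does not imply $\MP(\omega_1,\Gamma)$. We give a short proof of this theorem which uses no covering lemma, no reshaping and no models of determinacy. The proof also shows that the principle with natural numbers as its only parameters implies that $0^\sharp$ exists.
\end{abstract}

\section{INTRODUCTION}

\begin{definition}
Throughout, $\Gamma$ is the class of forcings which preserve stationary subsets of $\omega_1$, and a \textbf{$\Gamma$-extension} is a generic extension by such a forcing. A statement is \textbf{$\Gamma$-necessary} if it holds in all $\Gamma$-extensions. It is \textbf{forcibly $\Gamma$-necessary} if some member of $\Gamma$ forces it to be $\Gamma$-necessary. For an infinite cardinal $\kappa$, the scheme $\MP(\kappa,\Gamma)$ says that every forcibly $\Gamma$-necessary statement $\phi(A)$ with $A\subseteq\kappa$ is true.
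\end{definition}

By Hamkins \cite{Ham}, the analogous principles for proper and for semi-proper forcings are consistent relative to hypotheses compatible with $V=L$. Ikegami and Trang \cite[Theorem 1.15]{IT} found that the principles for $\Gamma$ are much stronger. Their theorem is the subject of this paper. In it, $\MMc$ is Martin's Maximum for posets of size at most $\mathfrak c=2^{\aleph_0}$.

\begin{theorem}[Ikegami--Trang]\label{main}\leavevmode
\begin{enumerate}
\item $\MP(\omega,\Gamma)$, and hence $\MP(\omega_1,\Gamma)$, implies that $X^\sharp$ exists for every set $X$.
\item $\MP(\omega_1,\Gamma)$ implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
\item $\MMc$ does not imply $\MP(\omega_1,\Gamma)$. In fact, every model of $\mathsf{ZFC}+\MMc$ has an inner model of $\mathsf{ZFC}+\MMc$ in which $\MP(\omega,\Gamma)$ fails.
\end{enumerate}
\end{theorem}

The hard part is (1). In \cite{IT} it is derived from two results of Schindler. The first \cite{SchK} uses weak covering and Jensen's reshaping to code a set without a sharp into a real. The second (\cite[Lemma 3.3]{Sch04}; see also \cite{Sch03}) uses a refined reshaping forcing to pass from one such real to another. It does so in such a way that an associated function, which records where each countable ordinal is collapsed, decreases on a club. Repeating this step gives an infinite descending sequence of ordinals.

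We keep Schindler's plan of a descent through levels of collapse, and his observation that such levels bound the heights of countable hulls. The difference is that our descent is indexed by \emph{ordinals}, namely by cardinals of a single model $L[A]$. This is possible because the maximality principle, unlike a bounded forcing axiom, applies to the statement ``$\nu$ is a cardinal of $L[A]$''. One step of the descent is then just the shooting of a club through a projective stationary set, and the existence of that set comes directly from Kunen's characterization of sharps. Since we may always take the least suitable ordinal, the $n$-th step needs only the parameters $A$ and $n$.

It remains to replace the parameter $A\subseteq\omega_1$ by a real. This is done once, by c.c.c.\ forcing, and it is enough that $A$ be recoverable from the real with the help of sharps. Here we borrow from Harrington and Shelah \cite{HS} the idea of specializing a tree in order to make ordinals countable for the purposes of almost disjoint coding.

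Gappo and Lietz \cite{GL} observed that natural number parameters add strength to the maximality principle for $\omega_1$-preserving forcings. Our proof shows this for $\Gamma$ as well, although the parameter-free principle for $\Gamma$ is consistent relative to $\mathsf{ZFC}$ (see \cite{Ham,GL}).

\begin{corollary}\label{numbers}
Suppose every forcibly $\Gamma$-necessary statement $\phi(n)$ with $n<\omega$ is true. Then $0^\sharp$ exists.
\end{corollary}

\begin{remark}
We use formulas that are not $\Sigma_1$, so we do not reprove Schindler's theorem on Bounded Martin's Maximum. Nor do we treat \cite[Theorem 1.16]{IT}, which has the additional hypothesis of a precipitous ideal.
\end{remark}

Part (2) is obtained in \cite{IT} by quoting Todorcevic \cite{Tod}. We include a direct proof, which is a version of his coding by triples of ordinals; no novelty is claimed for it. For part (3), a short observation replaces the $\mathbb P_{\max}$ extension used in \cite{IT}.

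Section \ref{lower} contains the proofs of part (1) and Corollary \ref{numbers}. Parts (2) and (3) are proved in Section \ref{axioms}, and Section \ref{open} raises two questions.

\section{LOWER-BOUND CONSISTENCY STRENGTH}\label{lower}

It suffices to find sharps for sets of ordinals, since every set is coded by one. We quote two groups of textbook facts. The first is the basic theory of sharps, due to Silver and Kunen; see \cite[Chapter 18]{Jech} or \cite[\S\S9, 21]{Kan}, where the proofs for $0^\sharp$ relativize.

\begin{fact}\label{sharps}
For an ordinal $\kappa$ and $X\subseteq\kappa$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X^\sharp$ exists.
\item[(b)] There is an elementary $j:L[X]\to L[X]$ with a critical point above $\kappa$.
\item[(c)] For some limit $\gamma>\kappa$, the structure $(L_\gamma[X],\in,X,\xi)_{\xi\le\kappa}$ has an uncountable set of ordinal indiscernibles.
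\end{enumerate}
If they hold, then the uncountable cardinals above $\kappa$ are indiscernibles for $(L[X],\in,X,\xi)_{\xi\le\kappa}$, and every set of ordinals in $L[X]$ has a sharp. Set forcing neither creates nor destroys $X^\sharp$, and $X$ has no sharp in $L[X]$.
\end{fact}

\begin{fact}\label{ccc}\leavevmode
\begin{enumerate}
\item \emph{(\cite{BMR})} If a tree $T$ has no uncountable chain, then a c.c.c.\ forcing adds a map $f:T\to\omega$ which is injective on chains.
\item \emph{(\cite{JS})} If $\mathcal A$ is an almost disjoint family of infinite subsets of a countable set and $\mathcal B\subseteq\mathcal A$, then a c.c.c.\ forcing adds a subset $a$ of that countable set with $\mathcal B=\{S\in\mathcal A: a\cap S\text{ is finite}\}$.
\end{enumerate}
\end{fact}

Let $\lambda\ge\omega_1$. Every club in $[\lambda]^\omega$ contains all countably infinite sets closed under some $F:\lambda^{<\omega}\to\lambda$. A set $E\subseteq[\lambda]^\omega$ is \textbf{projective stationary} if $\{N\in E:N\cap\omega_1\in S\}$ is stationary for every stationary $S\subseteq\omega_1$. The notion and the first part of the next lemma are due to Feng and Jech \cite{FJ}. Below, $\theta$ is always a sufficiently large regular cardinal.

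\begin{lemma}\label{club}\leavevmode
\begin{enumerate}
\item If $E\subseteq[\lambda]^\omega$ is projective stationary, then some member of $\Gamma$ forces that $\lambda<\omega_2$ and that $E$ contains a club in $[\lambda]^\omega$.
\item Let $\omega_1\le\lambda<\omega_2$ and let $R$ be a generically absolute property. Then ``club many $N\in[\lambda]^\omega$ satisfy $R$'' has the same truth value in $V$ and in every $\Gamma$-extension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Force with the continuous, strictly $\subseteq$-increasing sequences from $E$ of countable successor length, ordered by end-extension. Let $p$ be a condition, $\dot C$ a name for a club in $\omega_1^V$, and $S\subseteq\omega_1$ stationary. Take a countable $Y\prec H_\theta$ containing $E,p,\dot C$, with $Y\cap\lambda\in E$ and $Y\cap\omega_1\in S$. Build a descending sequence of conditions in $Y$, starting with $p$ and meeting every dense set in $Y$. The sets occurring in these conditions have union $Y\cap\lambda$. So putting $Y\cap\lambda$ on top gives a condition, and it forces $Y\cap\omega_1\in\dot C$. Thus the forcing is in $\Gamma$. The generic object is a continuous $\omega_1$-chain in $E$ with union $\lambda$, and such a chain is a club.

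(2) Fix in $V$ a continuous chain $\langle N_\xi:\xi<\omega_1\rangle$ of countable sets with union $\lambda$. In both models, the statement says that the complement of $\{\xi:R(N_\xi)\}$ is nonstationary.
\end{proof}

We now define the descent.

\begin{definition}\label{descent}
Fix $A\subseteq\omega_1$. For an ordinal $\mu\ge\omega_1$ and a countable set of ordinals $N$, let $h_\mu(N)$ be the least $\eta$ such that $L_\eta[A\cap N]$ contains a map from a smaller ordinal onto $\otp(N\cap\mu)$. If there is no such $\eta$, let $h_\mu(N)=\infty$, which is above all ordinals. Write $\nu\lhd\mu$ if
\begin{center}
$\omega_1\le\mu<\nu<\omega_2$, \ $\nu$ is a cardinal of $L[A]$, \ and $h_\nu(N)<h_\mu(N)$ for club many $N\in[\nu]^\omega$.
\end{center}
Let $\mu^A_0=\omega_1$, and let $\mu^A_{n+1}$ be the least $\nu\lhd\mu^A_n$ if $\mu^A_n$ is defined and there is such a $\nu$.
\end{definition}

\begin{lemma}\label{basic}
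Let $A\subseteq\omega_1$.
\begin{enumerate}
\item Some $\mu_n^A$ is undefined.
\item If $\mu^A_n$ is defined, then it is defined and has the same value in every $\Gamma$-extension.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose all the $\mu_n=\mu^A_n$ are defined, and let $\lambda$ be their supremum. Note that $h_\mu(N)$ depends only on $N\cap\mu$. Intersecting countably many clubs, we find $N\in[\lambda]^\omega$ with $h_{\mu_{n+1}}(N)<h_{\mu_n}(N)$ for all $n$, which is impossible.

(2) By Lemma \ref{club}(2), a $\Gamma$-extension does not change the relation $\lhd$ on $\omega_2^V$. Any new candidates for $\mu^A_{n+1}$ are thus at least $\omega_2^V$, and so larger than the old ones. Now use induction on $n$.
\end{proof}

\begin{lemma}\label{step}
Suppose $A\subseteq\omega_1$ has no sharp and $\mu_n^A$ is defined. Then ``$\mu^A_{n+1}$ is defined'' is forcibly $\Gamma$-necessary.
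\end{lemma}

\begin{proof}
Put $\mu=\mu_n^A$, $\kappa=|\mu|^{\aleph_0}$ and $\nu=\kappa^{++}$. We show that
\[
E=\{N\in[\nu]^\omega:h_\nu(N)<h_\mu(N)\}
\]
is projective stationary. Then Lemma \ref{club}(1) gives a $\Gamma$-extension in which $\nu\lhd\mu$, and Lemma \ref{basic}(2), applied in $V$ and in that extension, finishes the proof.

Fix $F:\nu^{<\omega}\to\nu$ and a stationary $S\subseteq\omega_1$. Take $Z\prec H_\theta$ of size $\kappa$, closed under $\omega$-sequences, with $\kappa\subseteq Z$ and $A,F,\mu,\kappa\in Z$. Let $M=Z\cap\nu$ and $\gamma=\otp M$. Then $M$ is closed under $F$ and $\mu\subseteq M$.

\emph{The ordinal $\gamma$ is not a cardinal of $L[A]$.} This is Kunen's argument. Let $\sigma:\bar Z\to H_\theta$ invert the transitive collapse of $Z$. Its critical point is $\delta=Z\cap\kappa^+$, and $\omega_1<\delta<\gamma$. If $\gamma$ were a cardinal of $L[A]$, then $\wp(\delta)\cap L[A]\subseteq L_\gamma[A]\subseteq\bar Z$. So
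\[
U=\{x\in\wp(\delta)\cap L[A]:\delta\in\sigma(x)\}
\]
would be a nonprincipal ultrafilter on $\wp(\delta)\cap L[A]$, $\delta$-complete for sequences in $L[A]$. Any $\omega$-sequence $\langle x_i\rangle$ from $U$ lies in $\bar Z$, and $\delta\in\sigma(\bigcap_i x_i)$, so $\bigcap_ix_i\ne\emptyset$. The ultrapower of $L[A]$ by $U$ would therefore be well-founded, with critical point $\delta$. This contradicts Fact \ref{sharps}(b).

Now take a countable $Y\prec H_\theta$ with $A,F,M,\mu\in Y$ and $\alpha=Y\cap\omega_1\in S$. Put $N=Y\cap M$. Then $N$ is closed under $F$, $N\cap\omega_1=\alpha$, and $N\cap\mu=Y\cap\mu$. Let $\pi$ be the transitive collapse map of $Y$, and let $\eta$ be the height of its range. The collapse's version of $L[A]$ is $L_\eta[A\cap\alpha]$. By elementarity, $\pi(\mu)=\otp(N\cap\mu)$ is a cardinal of this model and $\pi(\gamma)=\otp N$ is not. Hence
\[
h_\nu(N)\le\eta<h_\mu(N),
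\]
and $N\in E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{numbers}]
Suppose $0^\sharp$ does not exist. By Lemma \ref{step} and induction on $n$, every $\mu_n^\emptyset$ is defined. This contradicts Lemma \ref{basic}(1).
\end{proof}

The same argument works for any $A$ that can be named by a real. The next lemma supplies such a name.

\begin{lemma}\label{name}
There is a definable operation $D$ from reals to subsets of $\omega_1$ with the following properties.
\begin{enumerate}
\item For each real $a$, the set $D(a)$ is the same in every generic extension preserving $\omega_1$.
\item If some set of ordinals has no sharp, then a proper forcing adds a real $a$ such that $D(a)$ has no sharp.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with notation. For $\alpha\le\omega_1$, let $\mathcal L_\alpha$ be the language of set theory with a unary predicate and a constant for each $\xi<\alpha$. For a set $s$ of formulas, let $s\rest\xi$ be its $\mathcal L_\xi$-part. If $B\subseteq\alpha<\omega_1$ has a sharp, let $s(B,\alpha)$ be the set of $\mathcal L_\alpha$-formulas true of increasing tuples of uncountable cardinals in $(L[B],\in,B,\xi)_{\xi<\alpha}$. Set forcing does not change $s(B,\alpha)$, since it preserves all sufficiently large cardinals.

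Given an injection $e:\xi\to\omega$ and a set $t$ of $\mathcal L_\xi$-formulas, let $\code{e,t}\in2^\omega$ code the relation $\{(e(\zeta),e(\zeta')):\zeta\le\zeta'<\xi\}$ together with the result of renumbering the constants of $t$ by $e$. This real determines $e$ and $t$.

The sets $S_{x,k}=\{(x\rest n,k):n<\omega\}$, for $x\in2^\omega$ and $k<\omega$, are almost disjoint. Regard a real $a$ as a subset of $2^{<\omega}\times\omega$. Let $a[x]$ be the least $k$ with $a\cap S_{x,k}$ finite, or $0$ if there is none. By Fact \ref{ccc}(2), for every partial function $H$ from $2^\omega$ to $\omega$, a c.c.c.\ forcing adds an $a$ with $a[x]=H(x)$ for all $x\in\operatorname{dom}H$.

\medskip
\noindent\emph{Definition of $D(a)$.} We build a set $B$ and injections $e_\alpha:\alpha\to\omega$ by recursion on $\alpha<\omega_1$. At stage $\alpha$, stop if $B\cap\alpha$ has no sharp. Otherwise let $s=s(B\cap\alpha,\alpha)$ and
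\[
e_\alpha(\xi)=a[\code{e_\xi,s\rest\xi}]\qquad(\xi<\alpha).
\]
Stop if $e_\alpha$ is not injective. Otherwise put $\alpha$ into $B$ if and only if $a[\code{e_\alpha,s}]$ is odd. Let $D(a)$ be the set of ordinals put into $B$. Every stage is absolute to generic extensions preserving $\omega_1$, so (1) holds.

\medskip
\noindent\emph{Proof of (2).} Suppose $X\subseteq\kappa$ has no sharp. Forcing with $\mathrm{Coll}(\omega_1,\kappa)$ gives $A\subseteq\omega_1$ with $X\in L[A]$, so $A$ has no sharp. Work in this extension. Let $\alpha^*\le\omega_1$ be least such that $A\cap\alpha^*$ has no sharp, and for $\alpha<\alpha^*$ let $s_\alpha=s(A\cap\alpha,\alpha)$. Consider the tree
\[
T=\{s_\alpha\rest\xi:\xi\le\alpha<\alpha^*\},
\]
ordered by inclusion. The node $s_\alpha\rest\xi$ is on level $\xi$.

\emph{The tree $T$ has no uncountable chain.} Suppose $\Sigma$ is the union of one. Then for each $\xi<\omega_1$ there is $\alpha\ge\xi$ with $\Sigma\rest\xi=s_\alpha\rest\xi$. The models $L[A\cap\alpha]$ have uniformly definable Skolem functions. So we can form the Ehrenfeucht--Mostowski model $\mathcal M$ for $\mathcal L_{\omega_1}$ generated by $\omega_2$ indiscernibles whose increasing tuples satisfy $\Sigma$. Any countably many elements of $\mathcal M$ are given by $\mathcal L_\xi$-terms in countably many indiscernibles, for all large enough $\xi<\omega_1$. Send those indiscernibles, in order, to uncountable cardinals. This maps the given elements into some $L[A\cap\alpha]$ with $\alpha\ge\xi$, preserving all $\mathcal L_\xi$-formulas.

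It follows that $\mathcal M$ is well-founded, and that every element below the constant for $\zeta$ is the value of the constant for some $\zeta'<\zeta$. So we may take $\mathcal M$ to be transitive, of height $\gamma\ge\omega_2$. Each constant then denotes its own ordinal, and the predicate meets $\omega_1$ in $A$. Thus $A$ and $L_\gamma[A]$ are definable in $\mathcal M$ from $\omega_1$. The ordinal $\omega_1$ is the value of a term in finitely many of the indiscernibles. The indiscernibles above these are therefore indiscernibles for $(L_\gamma[A],\in,A,\xi)_{\xi\le\omega_1}$. By Fact \ref{sharps}(c), $A^\sharp$ exists, a contradiction.

Now use Fact \ref{ccc}(1) to add $f:T\to\omega$, injective on chains. Replacing each $f(t)$ by $2f(t)$ or $2f(t)+1$, we arrange that $f(t)$ is odd if and only if the level of $t$ is in $A$. For $\alpha<\alpha^*$, define an injection $e^*_\alpha:\alpha\to\omega$ by $e^*_\alpha(\xi)=f(s_\alpha\rest\xi)$. By a further c.c.c.\ forcing, add a real $a$ such that
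\[
a[\code{e^*_\xi,t}]=f(t)\qquad\text{whenever $t$ is on level $\xi$ of $T$.}
\]
By induction on $\alpha<\alpha^*$, stage $\alpha$ of the recursion for $D(a)$ has $B\cap\alpha=A\cap\alpha$, $s=s_\alpha$ and $e_\alpha=e^*_\alpha$. It puts $\alpha$ into $B$ just when $f(s_\alpha)$ is odd, that is, when $\alpha\in A$. If $\alpha^*<\omega_1$, the recursion stops at $\alpha^*$. In either case $D(a)=A\cap\alpha^*$, which has no sharp. We forced with a $\sigma$-closed poset followed by two c.c.c.\ posets, so the whole forcing is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Assume $\MP(\omega,\Gamma)$, and suppose some set of ordinals has no sharp. By Lemma \ref{name} and Fact \ref{sharps}, the sentence ``there is a real $a$ such that $D(a)$ has no sharp'' is forcibly $\Gamma$-necessary. So it is true. Fix such an $a$, and let $\phi(a,n)$ say that $\mu_n^{D(a)}$ is defined. Clearly $\phi(a,0)$ holds. If $\phi(a,n)$ holds, then $\phi(a,n+1)$ is forcibly $\Gamma$-necessary by Lemmas \ref{step} and \ref{name}(1), so it holds too. Thus $\phi(a,n)$ holds for all $n$, contrary to Lemma \ref{basic}(1).
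\end{proof}

\section{THE CONTINUUM AND $\MMc$}\label{axioms}

Fix distinct reals $r_\xi\in2^\omega$ for $\xi<\omega_1$. For distinct $x,y\in2^\omega$, let $\Delta(x,y)$ be the first place where they differ. Let $d=\{\delta_0<\delta_1<\delta_2\}$ be a set of ordinals and $N$ a countable set of ordinals, and write $x_i=r_{\otp(N\cap\delta_i)}$. Put $c_d(N)=1$ if $d\subseteq N$ and $\Delta(x_0,x_1)<\Delta(x_1,x_2)$, and $c_d(N)=0$ otherwise. This is a variant of the colouring in \cite{Tod}.

\begin{lemma}\label{colour}
There are $\lambda\ge\omega_1$ and $d\in[\lambda]^3$ such that $\{N\in[\lambda]^\omega:c_d(N)=i\}$ is projective stationary for both $i=0$ and $i=1$.
\end{lemma}

\begin{proof}
By the Erd\H{o}s--Rado theorem, there is $\lambda$ such that every colouring of $[\lambda]^3$ with $2^{\aleph_1}$ colours has a homogeneous set of order type $\omega+2$. Suppose no $d\in[\lambda]^3$ works. Then for each $d$ there are a stationary $S_d\subseteq\omega_1$, an $i_d<2$ and a club $C_d\subseteq[\lambda]^\omega$ such that $c_d(N)=i_d$ whenever $N\in C_d$ and $N\cap\omega_1\in S_d$.

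Let $K=\{\delta_\xi:\xi<\omega+2\}$, listed increasingly, be homogeneous for $d\mapsto(S_d,i_d)$, with value $(S,i)$. Choose $N\supseteq K$ in $\bigcap_{d\in[K]^3}C_d$ with $N\cap\omega_1\in S$. The reals $x_\xi=r_{\otp(N\cap\delta_\xi)}$ are distinct. Write $\Delta_{\xi,\zeta}$ for $\Delta(x_\xi,x_\zeta)$.

If $i=1$, then the numbers $\Delta_{n,n+1}$ for $n<\omega$ are strictly increasing, yet $\Delta_{n,n+1}<\Delta_{n+1,\omega}<\Delta_{\omega,\omega+1}$. If $i=0$, then $\Delta_{m,n}\le\Delta_{1,m}\le\Delta_{0,1}$ for $1<m<n<\omega$, so infinitely many reals have distinct restrictions to $\Delta_{0,1}+1$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Assume $\MP(\omega_1,\Gamma)$. For each $A\subseteq\omega_1$, Cohen forcing makes ``some real is not in $L[A]$'' $\Gamma$-necessary, so this statement is true. Hence $2^{\aleph_0}\ge\aleph_2$.

It remains to show $2^{\aleph_1}\le\aleph_2$. Call $(\lambda,d)$ a \emph{code} for $S\subseteq\omega_1$ if $\omega_1\le\lambda<\omega_2$, $d\in[\lambda]^3$, and club many $N\in[\lambda]^\omega$ satisfy
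\[
c_d(N)=1\iff N\cap\omega_1\in S.\tag{$*$}
\]
Let $S\subseteq\omega_1$, and let $\lambda,d$ be as in Lemma \ref{colour}. Every stationary subset of $\omega_1$ has a stationary subset that is contained in $S$ or disjoint from $S$. So the set of $N\in[\lambda]^\omega$ satisfying $(*)$ is projective stationary. By Lemma \ref{club}, ``$S$ has a code'' is forcibly $\Gamma$-necessary. Its parameters $S$ and $\langle r_\xi:\xi<\omega_1\rangle$ can be combined into one subset of $\omega_1$, so it is true.

There are only $\aleph_2$ codes, and two sets with a common code agree on a club. Splitting $\omega_1$ into $\aleph_1$ stationary sets and taking unions gives $2^{\aleph_1}$ sets, no two of which agree on a club. Therefore $2^{\aleph_1}\le\aleph_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Assume $\MMc$, and choose a set of ordinals $X$ with $\wp(\mathfrak c)\subseteq L[X]$. Then $L[X]$ computes $\omega_1$, $\mathfrak c$ and stationarity in $\omega_1$ correctly. Let $\mathbb P$ be a poset whose domain is a subset of $\mathfrak c$. Then $\mathbb P$, its filters, its $\omega_1$-sequences of dense sets and its nice names for subsets of $\omega_1$ are all coded by subsets of $\mathfrak c$, and so lie in $L[X]$. In particular, $V$ and $L[X]$ agree on whether $\mathbb P\in\Gamma$. Hence $L[X]\models\MMc$. But $X$ has no sharp in $L[X]$, so $\MP(\omega,\Gamma)$ fails there by part (1).
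\end{proof}

\section{OPEN PROBLEMS AND QUESTIONS}\label{open}

Our proof of Theorem \ref{main}(1) uses a real parameter only to name the set $A$.

\begin{question}
Does the hypothesis of Corollary \ref{numbers} imply that every set has a sharp?
\end{question}

Ikegami and Trang ask for the exact consistency strength of $\MP(\omega,\Gamma)$ and $\MP(\omega_1,\Gamma)$. Lemma \ref{step} suggests an approach to lower bounds that avoids coding into core models.

\begin{question}
Can the descent of Definition \ref{descent} be carried out with the core model in place of $L[A]$, so as to obtain an inner model with a Woodin cardinal from $\MP(\omega_1,\Gamma)$?
\end{question}

\end{document}
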